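\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\Zlc}{Z_{lc}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\begin{center}
{\Large\bf DDF amplitudes are lightcone amplitudes\\[2mm]
for independent lightcones and any number of loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\bigskip

We extend the correspondence between DDF and lightcone amplitudes of the open bosonic string to states built on independent null vectors and to oriented worldsheets of any topology, measure included. On shell, a change of lightcone acts on each leg by a universal unitary involution, which we give in closed form at all mass levels in terms of the transverse Virasoro generators. The same operator gives the finite Lorentz transformations of the lightcone string.

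\tableofcontents

\section{Introduction and summary}

The operators of Del Giudice, Di Vecchia and Fubini (DDF) \cite{DDF} turn every state $\psi$ of the transverse oscillators into a covariant physical state $\Psi_q(\psi)$. They are the main tool for computing with highly excited strings \cite{SH,BF,BMP,BC}. The construction needs a null vector $q$, that is, a choice of lightcone. In practice the null vectors of the different states are taken parallel. Otherwise the exponentials in the DDF operators contract with each other and the computation is no longer Gaussian.

For parallel null vectors Biswas and Pesando \cite{BP} showed that on shell DDF amplitudes on the disk are the lightcone amplitudes of Mandelstam \cite{Man}. They asked whether this remains true at loop level, and what happens when each state has its own lightcone. We answer both questions. On any oriented worldsheet $\Sigma$ with boundary, and for any null vectors with $q_r\cdot k_r\neq0$, the on shell covariant integrand is
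\begin{equation}
\Omega_\Sigma\big(\Psi_{q_1}(\psi_1),\dots,\Psi_{q_N}(\psi_N)\big)
= C\prod_{r=1}^N|a_r|^{1/2}\,
\Zlc(W_1\psi_1,\dots,W_N\psi_N)\,d^\nu m+d\Theta .
\label{eq:main}
\end{equation}
Here $a_r=\sqrt{2\alpha'}\,k_r^+$ refers to an auxiliary lightcone, $m$ are the moduli of its Mandelstam diagram and $\Zlc$ is the transverse amplitude on that diagram. The number $C$ does not depend on moduli, momenta or states, and $d\Theta$ is an exact form on moduli space.

The null vector $q_r$ enters the first term only through $W_r$. This is one universal operator,
\begin{equation}
W=\sum_{\lambda}\frac{1}{z_\lambda}\,
\frac{E_\lambda^\dagger E_\lambda}{(1-L_0)^{\ell(\lambda)}},
\label{eq:W}
\end{equation}
where the transverse Virasoro generators $L_n$ are evaluated at a momentum shifted according to $q_r$. The sum runs over partitions $\lambda$ with $n_s$ parts equal to $s$, with $\ell(\lambda)=\sum_s n_s$ and $z_\lambda=\prod_s s^{n_s}n_s!$. The operators $E_\lambda$ are fixed by $E_\emptyset=1$ and
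\begin{equation}
E_{n,\lambda_1,\dots,\lambda_\ell}
=L_nE_{\lambda_1,\dots,\lambda_\ell}
+\sum_{i=1}^{\ell}\lambda_i\,E_{\lambda_1,\dots,\lambda_i+n,\dots,\lambda_\ell}.
\label{eq:E}
\end{equation}
This recursion is solved in eq.~\eqref{eq:Uclosed}. On any given state the sum \eqref{eq:W} is finite. With $\kappa=L_0-1$ it begins as
\begin{equation}
W=1-\frac{L_{-1}L_1}{\kappa}-\frac{L_{-2}L_2}{2\kappa}
+\frac{(L_{-1}^2+L_{-2})(L_1^2+L_2)}{2\kappa^2}+\dots
\label{eq:Wlow}
\end{equation}
We prove that $W^2=1$ when the transverse central charge is $24$. As a by-product we obtain in closed form the finite Lorentz transformations generated by the cubic lightcone operators $J^{i-}$ of \cite{GGRT}.

The closest earlier results all use a common lightcone. At tree level Erler \cite{Erler}, building on \cite{EM}, proved the correspondence off shell, with the measure and for any transverse theory. For closed strings the equivalence at any genus is due to D'Hoker and Giddings \cite{DG}, who used the cell decomposition of \cite{GW}. It was worked out with DDF states by Ishibashi and Murakami \cite{IM}. We borrow from \cite{BIM,IM,EM,Erler} the replacement of $X^+$ by the Mandelstam map, and from \cite{GW,DG} the trading of quadratic differentials for abelian ones.

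The no ghost theorem \cite{GT,Brower} guarantees that some unitary matrix relates the DDF bases of two lightcones. To our knowledge its closed form \eqref{eq:W} is new, and so is the derivation of the open string measure at all loops. The latter needs no explicit determinant. It uses Rauch's variational formula \cite{Rauch}, in the spirit of \cite{KK}, and it also fixes the dependence on the $k_r^+$.

There are two limitations. Bosonic loop amplitudes diverge at the boundary of moduli space, so beyond tree level \eqref{eq:main} is an identity between integrands. Moreover there is one number $C$ for each connected family of diagrams. It depends on the normalization of the lightcone vertices and we do not compute it.

In section \ref{sec:statement} we state the correspondence precisely and give an example. Section \ref{sec:reminder} lists the standard facts we use. In sections \ref{sec:U} and \ref{sec:W} we derive $W$. In sections \ref{sec:maps} and \ref{sec:measure} we obtain the Mandelstam maps and the measure on any worldsheet. Section \ref{sec:off} discusses what survives off shell. Two computations are left to the appendices.

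\section{Mandelstam maps for independent lightcones and any topology}
\label{sec:statement}

We take $D\ge3$ non compact Neumann directions and, if $D<26$, a unitary internal boundary CFT of central charge $26-D$. Chan-Paton factors are omitted. Momenta are real and incoming. Our conventions are
\begin{equation}
X\cdot Y=-X^+Y^--X^-Y^++X^iY^i,\qquad
J^\mu(z)=\sum_n\frac{\alpha^\mu_n}{z^{n+1}},
\end{equation}
with $[\alpha^\mu_m,\alpha^\nu_n]=m\eta^{\mu\nu}\delta_{m+n,0}$ and $\alpha_0^\mu=\sqrt{2\alpha'}k^\mu$. The transverse theory consists of the $X^i$ and the internal CFT. It has $c=24$ and Virasoro generators $L_n$. Transverse states $\psi$ have definite momentum and level, and $\psi[w]$ means $\psi$ inserted with the local coordinate $w$.

We fix a reference lightcone such that all $a_r\neq0$, and write $\Psi(\psi)$ for the DDF state built on $X^+$. Every other null direction has $q\cdot X\propto X'^-$ for a unique $v\in\mathbb R^{D-2}$, where
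\begin{equation}
X'^+=X^+,\qquad X'^i=X^i-v^iX^+,\qquad
X'^-=X^--v^iX^i+\tfrac12v^2X^+
\label{eq:nullrot}
\end{equation}
is a Lorentz transformation. We write $\Psi_q(\psi)$ for the DDF state built on $X'^-$ with polarizations along the $X'^i$. This is the general case, because a DDF operator with nonzero mode number polarized along $q$ vanishes.

Let $W^{(v)}$ be the operator \eqref{eq:W} where the zero mode $\alpha_0^i$ in the $L_n$ is replaced by
\begin{equation}
P^i=\alpha_0^i-v^i\alpha_0^+ .
\label{eq:P}
\end{equation}
The first half of the correspondence is that, on shell and for $k^+\ne0$, $q\cdot k\neq0$,
\begin{equation}
\boxed{\ \Psi_q(\psi)=\Psi\big(W^{(v)}\psi\big)+\text{null state}\ }
\label{eq:I}
\end{equation}
Under these conditions $L_0-1=\alpha_0^+\alpha_0'^-\neq0$, so $W^{(v)}$ is finite. In \eqref{eq:main} we set $W_r=W^{(v_r)}$, or $W_r=1$ if $q_r$ is the reference direction.

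Now let $\Sigma$ be a connected oriented worldsheet with $N\geq2$ boundary punctures $x_r$. Let $G$ be the genus of its double $\tS$, and assume $2G-2+N>0$. The moduli space has dimension $\nu=3G-3+N$. The covariant integrand is
\begin{equation}
\Omega_\Sigma(\Psi_1,\dots,\Psi_N)=
\Big\langle\prod_{j=1}^{\nu}(b,\mu_j)\prod_{r=1}^N(c\Psi_r)[w_r]\Big\rangle\,d^\nu m ,
\end{equation}
where $\mu_j$ is the Beltrami differential of the modulus $m^j$. We always omit the factor $\delta(\sum k_r^+)\,\delta(\sum k_r^-)$.

Since $\sum a_r=0$, there is a harmonic function $\tau$ with Neumann boundary conditions and $\tau\simeq a_r\ln|w_r|$ at $x_r$. It is unique up to a constant. We define
\begin{equation}
\omega=d\rho=2\,\partial\tau,\qquad \xi_r=e^{\rho/a_r},
\label{eq:xi}
\end{equation}
where ${\rm Re}\,\rho=\tau$ and the phase of $\xi_r$ is chosen so that it maps $\Sigma$ near $x_r$ to the upper half plane. The inverses of the $\xi_r$ are the Mandelstam maps. On the disk $|\xi_r|=\prod_s|z-x_s|^{a_s/a_r}$, as in \cite{BP}.

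The surface with the flat metric $|\omega|^2$ is the Mandelstam diagram. Its interaction points are the zeros of $\omega$, and its moduli $m^j$ are the usual times, widths and twists. The lightcone integrand $\Zlc(\psi_1,\dots,\psi_N)$ is the amplitude of the transverse theory in this metric. The external states are canonically normalized and referred to $\tau=0$, and the conical points are regulated in a fixed local way. Thus $\Zlc$ is $\langle\prod_r\psi_r[\xi_r]\rangle_\perp$ with the state independent normalization dictated by the flat metric.

The second half of the correspondence holds on and off shell:
\begin{equation}
\boxed{\ \Omega_\Sigma\big(\Psi(\psi_1),\dots,\Psi(\psi_N)\big)
=C\prod_{r}|a_r|^{1/2}\,(\xi_r')^{\Delta_r}\;
\Zlc(\psi_1,\dots,\psi_N)\,d^\nu m\ }
\label{eq:II}
\end{equation}
Here $\xi_r'=d\xi_r/dw_r$ at $x_r$, and $\Delta_r$ is the conformal weight of $c\Psi(\psi_r)$, which vanishes on shell. The number $C$ is constant on each connected family of diagrams with simple zeros, with the $a_r$ allowed to vary.

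Null states contribute exact forms, so \eqref{eq:I} and \eqref{eq:II} together give \eqref{eq:main}.

\subsection{An explicit example with two lightcones}

Put a level two state at $z=0$ on the boundary of the upper half plane, and tachyons at $z=-1$ and $z=\infty$. We compare the amplitudes $\cA_\pm$ for the DDF states built on $X^\pm$, so that $v=0$. Let $p^\mu$ be the zero mode of the tachyon at $-1$ and set $\zeta_\pm=p^\pm/\alpha_0^\pm$. The two Mandelstam coordinates are $\xi_\pm=z(1+z)^{\zeta_\pm}$.

Up to a common factor and to contractions among oscillators, $\cA_\pm$ is obtained by the substitution
\begin{equation}
\alpha^i_{-n}\to\oint\frac{dz}{2\pi i}\Big(\frac{P^i}{z}+\frac{p^i}{1+z}\Big)\xi_\pm^{-n}.
\end{equation}
In this example dots denote transverse products. For $\epsilon\cdot P=0$ there are no contractions and
\begin{equation}
\cA_\pm(\epsilon\cdot\alpha_{-2})=-(1+2\zeta_\pm)\,\epsilon\cdot p,\qquad
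\cA_+(P\cdot\alpha_{-1}\,\epsilon\cdot\alpha_{-1})=(P\cdot p-\zeta_+P^2)\,\epsilon\cdot p .
\end{equation}
The mass shell conditions give $P^2=2(\kappa-1)$ and $P\cdot p=1+\kappa(\zeta_++\zeta_-)$. From \eqref{eq:Wlow} we get
\begin{equation}
W\,\epsilon\cdot\alpha_{-2}|P\rangle=
\Big[\Big(1-\frac2\kappa\Big)\epsilon\cdot\alpha_{-2}
-\frac2\kappa\,P\cdot\alpha_{-1}\,\epsilon\cdot\alpha_{-1}\Big]|P\rangle .
\label{eq:Wex}
\end{equation}
Therefore
\begin{align}
\cA_+(W\epsilon\cdot\alpha_{-2})
&=-\Big[\Big(1-\frac2\kappa\Big)(1+2\zeta_+)
+\frac2\kappa\big(1+2\zeta_++\kappa(\zeta_--\zeta_+)\big)\Big]\epsilon\cdot p
\nonumber\\
&=-(1+2\zeta_-)\,\epsilon\cdot p=\cA_-(\epsilon\cdot\alpha_{-2}),
\end{align}
as \eqref{eq:I} requires.

A change of local coordinate rescales a state and adds states of lower level, whereas \eqref{eq:Wex} mixes different states of the same level. So $W$ is not a redefinition of the Mandelstam map.

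\section{Reminder on DDF states and on the covariant measure}
\label{sec:reminder}

We use four standard facts.

\paragraph{DDF states.}
Up to a shift of $k^-$, the DDF operators are
\begin{equation}
A_n^i=\oint\frac{dz}{2\pi i}\,J^i(z)\,z^n
\exp\Big(-\frac{n}{\alpha_0^+}\sum_{m\neq0}\frac{\alpha_m^+}{m\,z^m}\Big).
\end{equation}
They commute with the $\alpha^+_m$ and with the matter Virasoro generators $L_n+L_n^\parallel$, where $L_n^\parallel=-\sum_m:\!\alpha^+_{n-m}\alpha^-_m\!:$ \cite{DDF}. They reduce to $\alpha_n^i$ when the $\alpha^+_{m\neq0}$ are set to zero. Hence
\begin{equation}
(L_n+L_n^\parallel)\Psi(\psi)=\alpha_n^+\Psi(\psi)=0\quad(n>0),\qquad
\Psi(\psi)\big|_{\alpha^+_{-m}=0}=\psi\otimes|k^+,k^-\rangle .
\label{eq:char}
\end{equation}
In section \ref{sec:U} we check that \eqref{eq:char} has exactly one solution. It therefore also defines $\Psi(\psi)$ off shell and in the presence of an internal CFT.

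\paragraph{No ghost theorem.}
For $c=24$ and $k^+\neq0$, every on shell physical state is the sum of a state $\Psi(\psi')$ and a null state. Null states are orthogonal to all physical states \cite{GT,Brower,Pol}.

\paragraph{Decoupling.}
If $\Phi$ is null then $c\Phi$ is BRST exact. If the other states are physical, $\Omega_\Sigma(\Phi,\dots)$ is then an exact form on moduli space (\cite{Pol}, sections 4.4 and 5.4, and \cite{Zw}).

\paragraph{Ward identity.}
Deform the complex structure so that $z+u$ becomes a holomorphic coordinate. Suppose that $\mu=\bar\partial u$ vanishes near the insertions and that their local coordinates are kept fixed. For total central charge zero one has \cite{EO,Pol}
\begin{equation}
\delta\langle{\cal O}\rangle=-\frac1\pi\int_{\tS}d^2x\;\mu\,\langle T\,{\cal O}\rangle,
\qquad d^2x=\tfrac i2\,dz\wedge d\bar z .
\label{eq:ward}
\end{equation}
The Weyl anomaly is proportional to the curvature. So the same formula holds for nonzero central charge when a flat metric with straight boundaries is deformed into another one, provided $T$ is taken in the flat coordinate. This applies to $\Zlc$ as long as the neighbourhoods of the conical points are unchanged. For a shift of an interaction time it is the lightcone Schr\"odinger equation.

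\section{Recovering the lightcone amplitude 1: DDF states as a change of coordinate}
\label{sec:U}

We first solve \eqref{eq:char}. Related descriptions of DDF states are the projector of \cite{BO} and the similarity transformation of \cite{AK,EM}.

The condition $\alpha_n^+\Psi=0$ says that $\Psi$ contains no $\alpha^-_{-n}$. Thus
\begin{equation}
\Psi(\psi)=U(t)\,\psi\otimes|k^+,k^-\rangle,\qquad
t_n=\frac{\alpha^+_{-n}}{n\,\alpha_0^+},\qquad U(0)=1,
\end{equation}
where $U(t)$ acts on the transverse theory. On such states $\alpha_n^-=-(\alpha_0^+)^{-1}\partial/\partial t_n$ for $n>0$. The Virasoro conditions become
\begin{equation}
D_nU=-L_nU,\qquad
D_n=\frac{\partial}{\partial t_n}+\sum_{m\ge1}m\,t_m\frac{\partial}{\partial t_{n+m}}.
\label{eq:DU}
\end{equation}
Introduce the formal series
\begin{equation}
t(z)=\sum_{n\geq1}t_nz^n,\qquad f(z)=z\,e^{t(z)} .
\end{equation}
They satisfy $D_nt=z^n(1+zt')$ and $D_nf=z^{n+1}f'$.

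To see that a solution exists, define $U_f$ as the change of local coordinate, $\psi[f\circ w]=(U_f\psi)[w]$. Replacing $w$ by $w+\varepsilon w^{n+1}$ changes $f$ by $\varepsilon D_nf$ on the left hand side. On the right hand side it multiplies $U_f\psi$ by $1-\varepsilon L_n$. Hence $U=U_f$ solves \eqref{eq:DU}.

To see that it is unique, define $g_n(t)$ by
\begin{equation}
\sum_{n\ge1}g_nz^n=\frac{zt'(z)}{1+zt'(z)} .
\end{equation}
Then $\sum_ng_nD_n\,t=zt'$, which means $\sum_ng_nD_n=\sum_nn\,t_n\,\partial/\partial t_n$. Give $t_n$ degree $n$. The component $U_s$ of degree $s$ then obeys $sU_s=-\sum_{n=1}^{s}g_nL_nU_{s-n}$, whose only solution is
\begin{equation}
U=\sum_{p\geq0}(-1)^p\sum_{s_1,\dots,s_p\geq1}
\frac{g_{s_1}\cdots g_{s_p}\;L_{s_p}\cdots L_{s_1}}
{s_1(s_1+s_2)\cdots(s_1+\dots+s_p)} .
\label{eq:Uclosed}
\end{equation}

We define the $E_\lambda$ as the Taylor coefficients of this operator,
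\begin{equation}
U=\sum_\lambda(-1)^{\ell(\lambda)}E_\lambda\prod_s\frac{t_s^{\,n_s}}{n_s!}.
\label{eq:UE}
\end{equation}
Differentiating \eqref{eq:DU} with respect to $t_{\lambda_1},\dots,t_{\lambda_\ell}$ at $t=0$ gives the recursion \eqref{eq:E}. In particular the result of the recursion does not depend on the order of the parts. The first cases are
\begin{align}
&E_n=L_n,\qquad E_{1,1}=L_1^2+L_2,\qquad E_{2,1}=L_1L_2+2L_3,
\nonumber\\
&E_{1,1,1}=L_1^3+3L_1L_2+4L_3 .
\label{eq:Elow}
\end{align}

\section{Recovering the lightcone amplitude 2: changing the lightcone}
\label{sec:W}

We now prove \eqref{eq:I}. We work in the coordinates \eqref{eq:nullrot}, where the two null directions are $X'^+$ and $X'^-$ and share the same transverse theory.

The oscillators $\alpha'^i_n$ and $\alpha^i_n$ differ by a multiple of $\alpha_n^+$. The conditions \eqref{eq:char}, and so the state $\Psi(\psi)$, are therefore the same in the two coordinate systems. The only change is that the transverse zero mode is now \eqref{eq:P}. Dropping the primes, section \ref{sec:U} gives
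\begin{equation}
\Psi(\psi)=U(t)\,\psi\otimes|k^+,k^-\rangle,\qquad
\Psi_q(\psi)=U(\tilde t\,)\,\psi\otimes|k^+,k^-\rangle,\qquad
\tilde t_n=\frac{\alpha^-_{-n}}{n\,\alpha_0^-},
\end{equation}
with the same operators $E_\lambda$ in both.

Set $\kappa=\alpha_0^+\alpha_0^-$. The commutators are
\begin{equation}
[t_m^\dagger,t_n]=0,\qquad
[t_m^\dagger,\tilde t_n]=-\frac{\delta_{mn}}{n\kappa}.
\end{equation}
The first one gives $\langle\Psi(\phi)|\Psi(\psi)\rangle=\langle\phi|\psi\rangle$. By the second one, the monomials $\prod_s t_s^{n_s}$ and $\prod_s\tilde t_s^{\,n'_s}$ are orthogonal unless $n_s=n'_s$ for all $s$. In that case their scalar product is $\prod_sn_s!\,(-s\kappa)^{-n_s}$. Using \eqref{eq:UE} we obtain
\begin{equation}
\langle\Psi(\phi)|\Psi_q(\psi)\rangle
=\sum_\lambda\frac{\langle\phi|E_\lambda^\dagger E_\lambda|\psi\rangle}
{z_\lambda\,(-\kappa)^{\ell(\lambda)}} .
\label{eq:overlap}
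\end{equation}
The mass shell condition is $\kappa=L_0-1$, and $E_\lambda^\dagger E_\lambda$ commutes with $L_0$. On shell the right hand side is thus $\langle\phi|W|\psi\rangle$.

The state $\Psi_q(\psi)$ is physical. By the no ghost theorem $\Psi_q(\psi)=\Psi(\psi')+\text{null}$ for some $\psi'$ of the same level. Taking the scalar product with $\Psi(\phi)$ gives $\langle\phi|\psi'\rangle=\langle\phi|W|\psi\rangle$ for every $\phi$ of that level. Hence $\psi'=W\psi$, which proves \eqref{eq:I}.

The argument is symmetric under the exchange of $X^+$ and $X^-$, so we also have $\Psi(\psi)=\Psi_q(W\psi)+\text{null}$. It follows that $\Psi(\psi-W^2\psi)$ is null. Since $\Psi$ preserves the positive scalar product, and \eqref{eq:W} is manifestly hermitian,
\begin{equation}
W^\dagger=W,\qquad W^2=1 .
\label{eq:inv}
\end{equation}

The proof involves one chirality only. For closed strings it gives \eqref{eq:I} with $W\otimes\overline W$ in place of $W$. This extends the critical dimension result of \cite{IM} to independent lightcones as well.

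\subsection{Finite Lorentz transformations}

The reflection $X^+\leftrightarrow X^-$ maps a DDF state built on $X^+$ to the one built on $X^-$, with $k^+$ and $k^-$ exchanged. By \eqref{eq:I} it acts on the transverse oscillators as $W(k^i)$, the operator \eqref{eq:W} at transverse momentum $k^i$.

The kinematical transformation $k^i\to k^i-v^ik^+$, generated by $J^{i+}$, preserves \eqref{eq:char} and acts trivially on the oscillators. Conjugating it by the reflection gives the transformation generated by $J^{i-}$:
\begin{equation}
k^i\to k^i-v^ik^-,\qquad k^-\to k^-,\qquad
\psi\to W(k^i-v^ik^-)\,W(k^i)\,\psi .
\end{equation}
This holds whenever $k^-$ and the initial and final $k^+$ are nonzero. These transformations and the kinematical ones generate the connected Lorentz group.

\section{Recovering the lightcone amplitude 3: Mandelstam maps on any worldsheet}
\label{sec:maps}

All states are now built on the reference lightcone and we turn to \eqref{eq:II}. This step is the replacement argument of \cite{BIM,IM,EM,Erler}, applied to a bordered surface.

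The longitudinal correlator contains only plane waves and derivatives of $J^+$. Since $J^+$ has no contraction with itself, it is replaced by its contraction with the plane waves. Let $\cG(z,x_r)\simeq\ln|w_r|$ be the Neumann function of $\Sigma$. Then $\tau=\sum_ra_r\cG(z,x_r)$ up to a constant, and the replacement is $J^+dz\to2\,\partial\tau=\omega$.

At $x_r$ normal ordering removes the pole $a_r\,dw_r/w_r$. The operator valued map of section \ref{sec:U} therefore becomes
\begin{equation}
f(w_r)\ \to\ w_r\exp\int_0^{w_r}\Big(\frac{\omega}{a_r}-\frac{dw}{w}\Big)
=\frac{\xi_r}{\xi_r'} .
\end{equation}
If $\psi_r$ has weight $h_r$, this turns $(U_f\psi_r)[w_r]$ into $(\xi_r')^{h_r}\psi_r[\xi_r]$.

With $a_r^-=\sqrt{2\alpha'}k_r^-$, the plane waves contribute
\begin{equation}
\exp\Big(-\sum_sa_s^-\sum_ra_r\,\cG(x_s,x_r)\Big)=\prod_s(\xi_s')^{-a_sa_s^-},
\end{equation}
where $\cG(x_s,x_s)$ means the regular part. Indeed the regular part of $\tau$ at $x_s$ is $a_s\ln\xi_s'$, and the constant in $\tau$ drops out because $\sum a_s^-=0$.

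Finally $c[w_r]=(\xi_r')^{-1}c[\xi_r]$. Since $\Delta_r=h_r-a_ra_r^--1$, we arrive at
\begin{equation}
\Omega_\Sigma=\prod_r(\xi_r')^{\Delta_r}\;I\;d^\nu m,\qquad
I=\Big\langle\prod_j(b,\mu_j)\prod_r(c\psi_r)[\xi_r]\Big\rangle .
\label{eq:Idef}
\end{equation}
In $I$ the fields $X^\pm$ have no insertions and contribute only their partition function.

\section{Recovering the lightcone amplitude 4: the normalization factor}
\label{sec:measure}

The ratio $R=I/\Zlc$ does not depend on the states. To prove \eqref{eq:II} it remains to show that
\begin{equation}
\delta\ln R=\frac12\sum_r\frac{\delta a_r}{a_r}
\label{eq:goal}
\end{equation}
under any deformation of the diagram.

\subsection{Moduli and antighosts}

On the double, $\omega$ has simple poles at the $x_r$ and $2G-2+N$ zeros $z_I$, which we take to be simple. Let $\sigma$ be the reflection of $\tS$. Let $\Gamma$ be the span of the cycles $\gamma+\sigma\gamma$, where $\gamma$ is a closed curve inside $\Sigma$.

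In $H_1(\tS)$ the space $\Gamma$ has dimension $G$. The intersection form vanishes on it because $\sigma$ reverses the orientation, so $\Gamma$ is Lagrangian. Since $\oint_{\gamma+\sigma\gamma}J^\mu\propto\oint_\gamma dX^\mu=0$, the periods of $\omega$ on $\Gamma$ vanish. So do those of the propagator
\begin{equation}
\langle J^\mu(z)J^\nu(w)\rangle=\eta^{\mu\nu}B(z,w),\qquad
B(z,w)=\frac1{(z-w)^2}+B_0(w)+O(z-w).
\end{equation}
From now on $z$ and $w$ are values of the flat coordinate $\rho$, and all tensors are written in this coordinate.

We identify two nearby diagrams by a diffeomorphism which commutes with $\sigma$. We choose it to preserve $\xi_r$ near $x_r$, and $\rho$ up to a translation near each $z_I$. Then $\delta\omega=du$ with $u$ locally defined, $\mu=\bar\partial u$, and
\begin{equation}
du=0\ \text{ near } z_I,\qquad
du=\frac{\delta a_r}{a_r}\,\omega\ \text{ near } x_r .
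\label{eq:du}
\end{equation}

At fixed $a_r$ the form $du$ defines a class in the relative cohomology $H^1(\tS,\{z_I\})$. This class vanishes on $\Gamma$ and satisfies $\sigma^*du=\overline{du}$. Conversely each such class deforms the diagram. These classes form a real vector space of dimension
\begin{equation}
G+(2G-2+N)-1=\nu .
\end{equation}
Linear coordinates on it are the differentials $dm^j$ of the lightcone moduli, since times, widths and twists are integrals of $\omega$ between zeros or along cycles. With fewer distinct zeros the same count gives a smaller dimension. Diagrams with multiple zeros therefore have measure zero.

In the correlator $I$ the antighost is a quadratic differential with at most simple poles at the $x_r$. Thus $\beta=b/\omega$ belongs to the $\nu$ dimensional space of abelian differentials with at most simple poles at the $z_I$. By Poincar\'e duality
\begin{equation}
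(b,\mu_j)\propto\int_{\tS}\beta\wedge du_j=\oint_{\gamma_j}\beta ,
\end{equation}
where $\gamma_j$ is a combination, with constant coefficients, of cycles of $\tS\setminus\{z_I\}$. Because $du_j$ vanishes on the Lagrangian space $\Gamma$, the $\gamma_j$ are a basis for the span of $\Gamma$ and of the small circles around the $z_I$.

A differential $\beta$ with vanishing periods on all $\gamma_j$ is holomorphic and has no periods on $\Gamma$. By the Riemann bilinear relations it is zero. Hence there is a dual basis $\beta_j$, with $\oint_{\gamma_l}\beta_j=\delta_{jl}$.

Choose $\nu$ boundary points $y_l$ such that $M_{lj}=\beta_j(y_l)$ is invertible, and choose the diffeomorphism so that $du=0$ near them too. By antisymmetry in the antighosts,
\begin{equation}
\Big\langle\prod_lb(y_l)\prod_r(c\psi_r)[\xi_r]\Big\rangle=\text{const}\times I\,\det M .
\end{equation}
The left hand side has total central charge zero. We apply \eqref{eq:ward} to it and to $\Zlc$. The transverse stress tensor cancels in the ratio and we are left with
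\begin{equation}
\delta\ln(R\det M)=-\frac1\pi\int_{\tS}d^2x\;\mu\,
\big(\langle T^\parallel\rangle+\langle T^{gh}\rangle\big),
\label{eq:var}
\end{equation}
where the expectation values are normalized.

\subsection{The stress tensors}

Since $T^\parallel=-:\!J^+J^-\!:$ and $\eta^{+-}=-1$, we have
\begin{equation}
\langle T^\parallel\rangle=B_0 .
\label{eq:Tpar}
\end{equation}

Let $K(z,w)$ be the normalized expectation value of $b(z)c(w)$. The one-form $K\,dz$ has a pole of residue one at $w$ and at most simple poles at the $z_I$. It is regular at the $x_r$ and vanishes at the $y_l$. Hence $\partial_wK-B$ is a combination of the $\beta_j(z)$, and the zeros at the $y_l$ fix the coefficients:
\begin{equation}
\partial_wK(z,w)=B(z,w)-\sum_{j,l}\beta_j(z)\,(M^{-1})_{jl}\,B(y_l,w).
\end{equation}
The ghost stress tensor is $T^{gh}=-:\!b\,\partial c\!:-\,\partial\!:\!bc\!:$. Setting $\cJ=\langle:\!bc\!:\rangle$ we find
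\begin{equation}
\langle T^{gh}(z)\rangle=-B_0(z)+\sum_{j,l}\beta_j(z)\,(M^{-1})_{jl}\,B(y_l,z)-\partial\cJ(z).
\label{eq:Tgh}
\end{equation}
The function $\cJ$ is single valued, because flat coordinates differ only by translations.

The first term of \eqref{eq:Tgh} cancels \eqref{eq:Tpar}. For the second we use Rauch's formula, derived in appendix \ref{app:rauch},
\begin{equation}
\delta\beta_j(y_l)=-\frac1\pi\int_{\tS}d^2x\;\mu(z)\,\beta_j(z)\,B(z,y_l).
\label{eq:rauch}
\end{equation}
It shows that the second term contributes to \eqref{eq:var} exactly $\sum_{j,l}(M^{-1})_{jl}\,\delta M_{lj}=\delta\ln\det M$. Only the total derivative survives:
\begin{equation}
\delta\ln R=\frac1\pi\int_{\tS}d^2x\;\bar\partial u\,\partial\cJ
=\frac1{2\pi i}\int_{\tS}du\wedge d\cJ .
\end{equation}

\subsection{The contribution of the punctures}

By Stokes' theorem the last integral is a sum of terms $\frac1{2\pi i}\oint\cJ\,du$ around the $z_I$, the $y_l$ and the $x_r$. The first two kinds vanish because $du=0$ there. By \eqref{eq:du},
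\begin{equation}
\delta\ln R=\sum_r\frac{\delta a_r}{a_r}\;{\rm Res}_{x_r}(\cJ\,\omega).
\end{equation}

Near $x_r$, in the coordinate $\xi_r$, the ghost propagator in the presence of $c(x_r)$ is
\begin{equation}
\langle b(\xi)\,c(\hat\xi)\rangle=\frac{\hat\xi}{\xi}
\Big(\frac1{\xi-\hat\xi}+\text{regular}\Big).
\end{equation}
To pass to the flat coordinate we multiply by $(\xi/a_r)^2(a_r/\hat\xi)$ and get
\begin{equation}
K(z,w)=\frac{1}{a_r}\,\frac1{1-e^{-(z-w)/a_r}}+O(\xi)
=\frac1{z-w}+\frac1{2a_r}+O(z-w)+O(\xi).
\end{equation}
Thus $\cJ(x_r)=1/(2a_r)$ and the residue equals $1/2$. This proves \eqref{eq:goal}, hence \eqref{eq:II} and \eqref{eq:main}. The factors $|a_r|^{1/2}$ are those which convert lightcone normalized states into covariantly normalized ones.

As a check, rescale the whole diagram by $\rho\to s\rho$. This is a longitudinal boost and must leave $\Omega_\Sigma$ invariant. Each zero of $\omega$ is a twofold branch point of weight $\frac{c}{24}(2-\frac12)=\frac32$, so $\Zlc$ scales as $s^{-\frac32(2G-2+N)}$. The total power of $s$ in \eqref{eq:II} is
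\begin{equation}
\tfrac N2-\tfrac32(2G-2+N)+(3G-3+N)=0 .
\end{equation}

\section{Going off shell: what survives}
\label{sec:off}

Sections \ref{sec:maps} and \ref{sec:measure} never use the mass shell. With a common lightcone, the only memory of the local coordinates at any loop order is therefore the factor $\prod_r(\xi_r')^{\Delta_r}$ in \eqref{eq:II}. This extends to all topologies the tree level equivalence theorem of \cite{EM,Erler}.

The overlap \eqref{eq:overlap} also holds off shell, with $\kappa=\alpha_0^+\alpha_0^-$, and for any transverse central charge. Eq.~\eqref{eq:I} does not, because it requires the overlap to be unitary.

To see this, let $|h\rangle$ be a transverse primary of weight $h>0$. On $L_{-1}|h\rangle$ the overlap acts as $1-2h/\kappa$. This has modulus one only for $\kappa=h$, which is the mass shell. On the level two descendants, taken on shell, appendix \ref{app:levels} gives the eigenvalues
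\begin{equation}
1,\qquad -1+\frac{(24-c)\,h}{4(h+1)^2}.
\label{eq:eig}
\end{equation}
The second one has modulus one for all $h$ only if $c=24$. Both hypotheses of \eqref{eq:I} are thus necessary.

\appendix

\section{Details on the variation of the differentials $\beta_j$}
\label{app:rauch}

Let $\chi=\delta\beta_j$. It is a closed one-form. It is smooth at the $z_I$, because the residues and the complex structure do not change there. Its periods on $\Gamma$ vanish. The deformed $\beta_j$ is proportional to $d\rho+du$, so the $(0,1)$ part of $\chi$ is $\mu\beta_j\,d\bar z$.

Near $y=y_l$ write $\chi=d\varphi$ with $\varphi$ holomorphic. Let $e$ be a cutoff function equal to one near $y$, and set $\chi=\chi_0+d(e\varphi)$. The form $\chi_0$ is closed and vanishes near $y$.

The differential $B(\cdot,y)$ has no residue. Both $B(\cdot,y)$ and $\chi_0$ have vanishing periods on the Lagrangian space $\Gamma$. The bilinear relations then give $\int B\wedge\chi_0=0$. Applying Stokes' theorem outside a small disk around $y$,
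\begin{equation}
\int_{\tS}B(\cdot,y)\wedge\chi=\oint_y\varphi\,B(\cdot,y)=2\pi i\,\chi(y).
\end{equation}
The left hand side equals $-2i\int d^2x\,\mu\beta_jB$, which gives \eqref{eq:rauch}.

\section{Details on $W$ at levels two and three}
\label{app:levels}

Here we check \eqref{eq:inv} without the no ghost theorem. Take $e_1=L_{-1}^2|h\rangle$ and $e_2=L_{-2}|h\rangle$, for which $\kappa=h+1$. The Virasoro algebra gives
\begin{align}
L_1e_1&=(4h+2)L_{-1}|h\rangle, & L_2e_1&=6h|h\rangle,
& E_{1,1}e_1&=(8h^2+10h)|h\rangle,
\nonumber\\
L_1e_2&=3L_{-1}|h\rangle, & L_2e_2&=(4h+\tfrac c2)|h\rangle,
& E_{1,1}e_2&=(10h+\tfrac c2)|h\rangle .
\end{align}
With $\varepsilon=(c-24)/4$, eq.~\eqref{eq:Wlow} becomes
\begin{align}
\kappa^2\,We_1&=(\kappa^2-\kappa-1)\,e_1+(\kappa^2-1)\,e_2,
\nonumber\\
\kappa^2\,We_2&=(2\kappa+1+\varepsilon)\,e_1-(\kappa^2-\kappa-1+\varepsilon h)\,e_2 .
\end{align}
The trace of $W$ is $-\varepsilon h/\kappa^2$ and its determinant is $-1-\varepsilon h/\kappa^2$. This gives \eqref{eq:eig}, and $W^2=1$ for $c=24$.

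At level three take $c=24$ and $\psi=L_{-3}|0\rangle$, so that $\kappa=2$ and $\|\psi\|^2=48$. By \eqref{eq:Elow} we have $\|E_1\psi\|^2=192$ and $E_2\psi=E_{1,1}\psi=0$. The operators $E_3$, $E_{2,1}$ and $E_{1,1,1}$ map $\psi$ to $48$, $96$ and $192$ times the vacuum. Hence
\begin{equation}
\langle\psi|W|\psi\rangle
=48-\frac{192}{2}-\frac{48^2}{3\cdot2}+\frac{96^2}{2\cdot4}-\frac{192^2}{6\cdot8}=-48 .
\end{equation}
This level of the vacuum module is one dimensional, so $W\psi=-\psi$.

\end{document}
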